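# Which Conformally Flat Manifolds Carry Multilinear Time-Harmonic Flows?

Claude

*Autonomous unpublished manuscript*

**Abstract** The conformally flat metrics whose time-harmonic hypersurface motions can be written as $\dot L=\{L,M_1,\dots,M_{N-2}\}$, with a full set of spectral parameters, are classified for $N\le 6$ (for $N=3$, among all Riemannian metrics). In every dimension, $L$ can be kept linear exactly when the scalar curvature vanishes. If $L$ may change, the scalar curvature must come from a potential of Calogero–Moser type. New examples are obtained from orthogonal spheres and from isoparametric hypersurfaces.

---

Bordemann and Hoppe [1] studied hypersurface motions in an $N$-dimensional Riemannian manifold for which the time of arrival at a point is a harmonic function. For $\mathbb R^N$, Hoppe [2] brought them into the form

$$\dot L=\{L,M_1,\dots,M_{N-2}\},\tag{1}$$

where $L=k\cdot x$ and the complex null vector $k$ is the spectral parameter. In [3] he found that, after deforming the $M$'s, the same $L$ also serves certain curved spaces. The case worked out there is $N=3$ with metric $h^4\delta_{ij}$, where $h$ is a harmonic function of two of the coordinates. The present letter asks for all metrics with such a description. Keeping $L$, one obtains exactly the scalar-flat, conformally flat ones. Changing $L$ gives further families. These are constrained in every dimension (Theorem 2), constructed in every dimension (Theorem 3), and completely listed for $N\le6$ (Theorem 4).

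The functions $L$ will turn out to be complex-valued harmonic morphisms [4]. Classification results for harmonic morphisms are known in three dimensions [4], for four-dimensional Einstein–Weyl spaces [5], and for one-dimensional fibres in conformally flat spaces [6]. The reduction of $N=3$ to constant curvature below is an argument of Baird and Wood. In Minkowski space the analogous functions are phases of Friedlander's simple progressive waves [7]. The pole analysis follows the pattern used for Huygens potentials by Berest, Chalykh, Feigin and Veselov (see [8]). The examples are modelled on the treatment of isoparametric and Dupin hypersurfaces in Lie sphere geometry [9].

A preliminary result is needed first. Everything will be local and real-analytic, and continued holomorphically where convenient. Let $N\ge3$, let $\{f_1,\dots,f_{N-1}\}=\rho(\varphi)^{-1}\det(\partial f_a/\partial\varphi^r)$, and consider, as in [3], the flows

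$$\dot x^i=\eta^{ij}(x)\,\nu_j,\qquad \nu_j=\frac{\epsilon_{ji_1\dots i_{N-1}}}{(N-1)!}\{x^{i_1},\dots,x^{i_{N-1}}\}.\tag{2}$$

Here $\eta$ is real, with positive definite symmetric part. For a solution, put $\kappa=\dot x^j\nu_j>0$. Then $\nu_j=\kappa\,\partial_jt$ and $d^Nx=\kappa\,dt\wedge\rho\,d^{N-1}\varphi$. Contracting $d^Nx$ with $\dot x^i/\kappa=\eta^{ij}\partial_jt$ therefore gives the closed form $\rho\,d^{N-1}\varphi$, so that

$$\partial_i(\eta^{ij}\partial_jt)=0 .\tag{3}$$

Conversely, if $t$ solves (3) and $dt\neq0$, this contraction is closed and non-zero. It equals $\rho\,d^{N-1}\varphi$ for suitable functions $\varphi^r$, and one recovers a solution of (2).

The flow is *time-harmonic* for a metric $\zeta$ if the solutions of (3) are the $\zeta$-harmonic functions. By the Cauchy–Kovalevskaya theorem this means that, as operators,

$$\partial_i\,\eta^{ij}\partial_j=w\sqrt\zeta\,\Delta_\zeta\quad\text{for some function }w>0.\tag{4}$$

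A complex function $L(x)$ with $dL\ne0$ is a *Lax function* if there are functions $M_a(x)$ such that (1) holds for all solutions of (2).

**Theorem 1.** *A function $w>0$ occurs in (4) if and only if it is $\zeta$-harmonic. The Lax functions of the flow are then exactly the solutions, with $dL\neq0$, of*

$$\hat\zeta^{ij}\partial_iL\,\partial_jL=0,\qquad\Delta_{\hat\zeta}L=0,\qquad\hat\zeta=w^{4/(N-2)}\zeta .\tag{5}$$

For the proof, take the adjoint of (4):

$$\partial_j(\eta^{ij}\partial_if)=\sqrt\zeta\,\Delta_\zeta(wf).\tag{6}$$

Putting $f=1$ shows that $w$ is harmonic. The right-hand side then equals $w^{-1}\sqrt{\hat\zeta}\,\Delta_{\hat\zeta}f$. Conversely, for harmonic $w$ the Poincaré lemma gives an antisymmetric $\phi^{ij}$ with $\partial_j\phi^{ij}=\sqrt\zeta\,\zeta^{ij}\partial_jw$, and $\eta^{ij}=w\sqrt\zeta\,\zeta^{ij}+\phi^{ij}$ satisfies (4).

Both sides of (1) are linear in $\nu$, and every direction of $\nu$ occurs. Hence (1) says that

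$$\iota_X d^Nx=dL\wedge dM_1\wedge\dots\wedge dM_{N-2},\qquad X^j=\eta^{ij}\partial_iL .$$

This implies $XL=0$ and $\partial_jX^j=0$, which by (4) and (6) is (5). Conversely, assume (5). Since $X\neq0$, there are holomorphic coordinates $y^0,\dots,y^{N-1}$ with $X=\partial/\partial y^0$ and $y^1=L$. Then $\iota_Xd^Nx=\mu\,dy^1\wedge\dots\wedge dy^{N-1}$ with $\mu$ independent of $y^0$. Take $M_1=\int\mu\,dy^2$ and $M_a=y^{a+1}$ for $a\ge2$. ∎

Call a holomorphic family $L(x,\lambda)$, with $\lambda$ in an open subset of $\mathbb C^{N-2}$, *complete* if at each $x$ the map $\lambda\mapsto[dL]$ is a local isomorphism to the quadric of null directions. The family $k\cdot x$ of [2, 3] is complete. The metric $\zeta$ will be called *multilinear* at a point if, near it, some time-harmonic flow has a complete family of Lax functions. In that case (1), for all $\lambda$, is equivalent to (2). Moreover, by (6) and Gauss' theorem, all $\int\rho L^n\,d^{N-1}\varphi$ are conserved for hypersurfaces bounding a region on which $L$ is defined.

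Now let the metric be conformally flat, with scalar curvature $R$, and write

$$\zeta=u^{4/(N-2)}\delta,\qquad V=\frac{\Delta u}{u},\qquad\text{so that}\quad R\,\zeta=-\frac{4(N-1)}{N-2}\,V\delta .\tag{7}$$

The function $w$ is $\zeta$-harmonic exactly when $\Delta(uw)=Vuw$. With $P=(uw)^{-2}$, Theorem 1 says that $\zeta$ is multilinear if and only if there is a $P>0$ with $V=P^{1/2}\Delta P^{-1/2}$ for which

$$\nabla L\cdot\nabla L=0,\qquad\Delta L=\nabla L\cdot\nabla\log P\tag{8}$$

has a complete family of solutions. Any $P$ with this last property, real or not, will be called *admissible*. Multilinearity thus depends only on $V$, which labels the hierarchies of [1].

The functions $k\cdot x$ solve (8) for all null $k$ exactly when $P$ is constant. This settles the situation of [3] in every dimension: *the linear $L$ can be kept if and only if $u$ is harmonic, that is, $R=0$.*

To describe the other possibilities, consider the $(N+2)$-dimensional space $\mathcal E$ of functions

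$$\ell=\alpha|x|^2+b\cdot x+c,\qquad\langle\ell,\ell\rangle=b\cdot b-4\alpha c,\tag{9}$$

with complex coefficients and $|x|^2=x\cdot x$. On real elements the scalar product has signature $(N+1,1)$, and

$$\nabla\ell\cdot\nabla\ell'=\langle\ell,\ell'\rangle+2\alpha\ell'+2\alpha'\ell .$$

An $\ell$ with $\langle\ell,\ell\rangle\ne0$, taken up to a factor, is a *sphere*; this includes hyperplanes. A *form of degree $d$* is a homogeneous polynomial of degree $d$ in elements of $\mathcal E$.

The orthogonal group of $\mathcal E$ acts by $\ell\mapsto\omega\cdot(\ell\circ\gamma)$, where $\gamma$ is a complex Möbius transformation with $\gamma^*\delta=\omega^{-2}\delta$. As $\hat\zeta=P^{-2/(N-2)}\delta$, this action preserves admissibility of forms of degree $N-2$.

**Theorem 2.** *If $\zeta$ is conformally flat and multilinear, then*

$$V=\sum_{j\ge1}\frac{m_j(m_j+2)}{4}\,\frac{\langle\ell_j,\ell_j\rangle}{\ell_j^{\,2}},\qquad m_0:=N-2-\sum_{j\ge1}m_j\ \ge0,\tag{10}$$

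*with distinct spheres $\ell_j$ and positive integers $m_j$. The reflection in any $\ell_j$ with $m_j=1$ permutes the spheres and preserves their multiplicities.*

By an *isoparametric system* we mean either one sphere with any multiplicity, or $g\ge2$ spheres

$$\cos(\pi j/g)\,e_1+\sin(\pi j/g)\,e_2,\qquad j=1,\dots,g,$$

with $e_1,e_2\in\mathcal E$ orthonormal. In the second case the multiplicities must be those of the $g$ principal curvatures, in order, of an isoparametric hypersurface in a round sphere.

**Theorem 3.** *Let $V$ be real and of the form (10), with the spheres forming mutually orthogonal isoparametric systems. Assume that $m_0$ is even, or that the span $E$ of the spheres is positive definite (on its real elements). Then every metric (7) with this $V$ is multilinear at all points outside an algebraic hypersurface.*

**Theorem 4.** *For $3\le N\le6$ there are no other multilinear conformally flat metrics. For $N=3$, every multilinear metric is conformally flat.*

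For $N\le6$ the spheres are therefore either mutually orthogonal, or they form a root system $A_2$, $A_2\oplus A_1$ or $B_2$ with all multiplicities one. Up to real Möbius transformations, $N=3$ allows the three potentials $0$, $\frac34x_1^{-2}$ and $-3(1+|x|^2)^{-2}$. For $N=4$ there are seven:

$$\begin{array}{c|cccccc}
P&1&x_1^2&(1+|x|^2)^2&x_1&x_1x_2&1\pm|x|^4\\ \hline
V&0&\dfrac{2}{x_1^2}&\dfrac{-8}{(1+|x|^2)^2}&\dfrac{3}{4x_1^2}&\dfrac{3}{4x_1^2}+\dfrac{3}{4x_2^2}&\dfrac{\mp12|x|^2}{(1\pm|x|^4)^2}
\end{array}\tag{11}$$

In each case $u$ may be any positive solution of $\Delta u=Vu$. The example of [3] belongs to $N=3$, $V=0$.

**Proof of Theorem 2.** Let $P$ be admissible. We show in four steps that $P$ is a polynomial, and that the $\ell_j$ are the spheres dividing it, with multiplicities $m_j$.

*(i) $P$ is a form of degree $N-2$.* Let $L$ solve (8), and let $k$ and $S$ be its gradient and Hessian at $x$. Then $Sk=0$, and $\nabla L$ is constant along the null line $x+sk$. Differentiating $\nabla L(x+s\nabla L(x))=\nabla L(x)$ shows that the Hessian at $x+sk$ is $S(1+sS)^{-1}$. The second equation of (8) now integrates to

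$$P(x+sk)=P(x)\det(1+sS).\tag{12}$$

Since $S$ kills $k$ and takes values in $k^\perp$, the determinant may be computed on $k^\perp/k$, and its degree in $s$ is at most $N-2$. By completeness, $(k\cdot\nabla)^{N-1}P=0$ for an open set of null $k$. The null cone is irreducible, so this holds for all null $k$.

It remains to use a known fact: *a function $f$ with $(k\cdot\nabla)^{d+1}f=0$ for all null $k$ is a form of degree $d$.* Indeed, the polynomials $(k\cdot\xi)^{d+1}$ have no common zero but $\xi=0$. By the Nullstellensatz all high derivatives of $f$ vanish, so $f$ is a polynomial. Each homogeneous part satisfies the same equations. Write the part of degree $n$ as $\sum|x|^{2p}Y_q$, with $Y_q$ harmonic of degree $q=n-2p$. On a generic null line the non-zero terms have the distinct degrees $p+q=n-p$. Hence $p+q\le d$ for each of them, as claimed.

*(ii) $V$ has no residues along the lines $x+sk$.* Put

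$$G=s(1+sS)^{-1},\qquad H=\partial_sG=(1+sS)^{-2},\qquad\beta=\log P^{-1/2}.$$

Subscripts on $\beta$ and $L$ will denote derivatives at $x$. From (12) and $\partial_bG=-G(\partial_bS)G$,

$$p_a:=\partial_a\big[\beta(x+s\nabla L(x))\big]=\beta_a-\tfrac12G_{bc}L_{abc},$$

$$\partial_bp_a=\beta_{ab}-\tfrac12G_{cd}L_{abcd}+\tfrac12G_{ce}G_{df}L_{acd}L_{bef},\qquad\partial_sp_a=-\tfrac12H_{bc}L_{abc}.$$

The map $x\mapsto x+s\nabla L(x)$ has Jacobian matrix $1+sS$. The chain rule therefore turns $V=\nabla\beta\cdot\nabla\beta+\Delta\beta$ into

$$\begin{aligned}V(x+sk)&=H_{ab}(p_ap_b+\partial_bp_a)-H_{bc}L_{abc}G_{ad}\,p_d\\
&=\partial_s\Big[G_{ab}(p_ap_b+\beta_{ab})-\tfrac14G_{ab}G_{cd}L_{abcd}+\tfrac16G_{ab}G_{ce}G_{df}L_{acd}L_{bef}\Big].\end{aligned}\tag{13}$$

So the rational function $V(x+sk)$ of $s$ has a rational primitive, and all its residues vanish.

*(iii) The poles of $V$.* Let $F$ be an irreducible factor of $P$, of multiplicity $m$. Then $V=U/F^2$, where $U$ is rational, regular at generic points of $F=0$, and equal there to $\frac14m(m+2)\,\nabla F\cdot\nabla F$.

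The null lines meeting $F=0$ transversally, away from the other factors, contain a Zariski open set of all null lines. By completeness, (ii) applies to an open set of them. With $D=k\cdot\nabla$, the residue at the intersection point is $(DU\,DF-U\,D^2F)/(DF)^3$. By irreducibility, it follows that

$$DU\,DF=U\,D^2F\quad\text{on }F=0,\ \text{for all null }k.\tag{14}$$

Call $F$ *isotropic* if $\nabla F\cdot\nabla F$ vanishes on $F=0$. In that case $U=0$ there, and (14) gives $\nabla U=0$ as well. So $V$ has no pole along $F=0$.

If $F$ is not isotropic, (14) says that the quadratic form $U\,D^2F-DU\,DF$ is a multiple of $k\cdot k$. Restricting it to tangent vectors shows that $F=0$ is totally umbilic. Its unit normal then satisfies $dn=\kappa\,dx$, where $d\kappa\wedge dx=0$ forces $\kappa$ to be constant. Hence $F$ is a sphere $\ell$. Now $D^2\ell=0$, so (14) gives $\nabla U=0$ on $\ell=0$, where $U=\frac14m(m+2)\langle\ell,\ell\rangle$. Thus $V-\frac14m(m+2)\langle\ell,\ell\rangle/\ell^2$ has no pole along $\ell=0$.

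The difference of the two sides of (10) is consequently a polynomial. It tends to zero along generic rays, so it vanishes. Each sphere has degree one on generic null lines. By (i), therefore, $m_0\ge0$ and

$$P=P_0\prod_{j\ge1}\ell_j^{\,m_j},$$

where $P_0$ is a form of degree $m_0$ whose irreducible factors are all isotropic.

One consequence will be needed later. Write $P=\ell^mQ$ with $\ell=\ell_j$ and $m=m_j$. The absence of a further simple pole along $\ell=0$ reads $\nabla\ell\cdot\nabla\log Q=2\alpha(N-2-m)$ there. If $P_0=\ell_0^{m_0}$ with $\ell_0\in\mathcal E$, this becomes an analogue of Cartan's identity,

$$\sum_{i\ge0,\ i\neq j}m_i\,\frac{\langle\ell_i,\ell_j\rangle}{\ell_i}=0\quad\text{on }\ell_j=0.\tag{15}$$

*(iv) Reflections.* Let $m_j=1$. After a Möbius transformation, $P=x_1Q$ with $Q$ not divisible by $x_1$. We show that $Q$ is even in $x_1$.

For $x$ in an open set, there is a solution $L$ whose null line through $x$ meets $x_1=0$ transversally, at a point where $Q\ne0$. The level set of $L$ through $x$ consists of an $(N-2)$-parameter family of lines $y+sn$, with $y_1=0$ and $n=\nabla L$. Let $J(s)$ map an infinitesimal change of the line to $\delta y+s\,\delta n\in n^\perp/n$. If $x=y+s_0n$, then $J(s_0)$ is invertible and $J(s_0+s)=(1+sS)J(s_0)$. By (12), $P(y+sn)$ is a constant multiple of $\det J(s)$.

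In particular, zero is an algebraically simple eigenvalue of the symmetric operator $1-s_0S$ on $n^\perp/n$. Its image, which is that of $J(0)$, is thus non-degenerate and of dimension $N-3$. So the points $y$ fill an $(N-3)$-dimensional submanifold of $x_1=0$, with non-degenerate three-dimensional normal spaces. Counting dimensions, our lines form an open set of its null normals.

For null normals, $\det J(s)$ is proportional to $s\det(1-sA_n)$, where $A_n$ is the shape operator. The factor $s$ comes from turning $n$ at fixed $y$, and the determinant from moving $y$. Hence

$$Q(y+sn)=Q(y)\det(1-sA_n).\tag{16}$$

At fixed $y$ the cone of null normals is irreducible, so (16) holds for all of them. The mirror image $\tilde n$ of $n$ in $x_1=0$ is such a normal. Also $A_{\tilde n}=A_n$, because the submanifold lies in that hyperplane. So $Q$ takes the same value at $x$ and at its mirror image, for an open set of $x$. ∎

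**Proof of Theorem 3.** First note that (8) is a condition on each level set separately. Suppose that all level sets of $L$ are null. Write one of them as $\Phi=0$, so that $\nabla\Phi\cdot\nabla\Phi=\mu\Phi$ and $L=\mathrm{const}+e\Phi$. From $\nabla L\cdot\nabla L=0$ one gets $2\nabla e\cdot\nabla\Phi=-e\mu$ on $\Phi=0$. On that level set, the second equation of (8) is therefore equivalent to

$$\Delta\Phi-\mu=\nabla\Phi\cdot\nabla\log P.\tag{17}$$

We use three kinds of forms. Each is admissible at all complex points outside an algebraic hypersurface.

(A) $P=1$, in any dimension, with $L=k\cdot x$.

(B) $P=(x'\cdot x')^{q-1}$, where $x=(x',x'')\in\mathbb C^{q+1}\times\mathbb C^{q-1}$, $q\ge2$ and $N=2q$. Here $\hat\zeta=\delta/|x'|^2$ is the product of a unit sphere $S^q$ and a hyperbolic space $H^q$. For null $k\in\mathbb C^{q+1}$ and $b\in\mathbb C^{q-1}$ put

$$L=\log\frac{k\cdot x'}{|x'|}+\log\frac{|x'|^2+|x''-b|^2}{|x'|}.$$

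The first term is a function on $S^q$ with squared gradient $-1$ and Laplacian $1-q$. The second is a Busemann function on $H^q$, with squared gradient $1$ and Laplacian $q-1$. So (5) holds. As $[k]$ and $b$ vary, the two gradients sweep out open sets of the vectors of square $-1$ and $+1$. Hence the family is complete.

(C) By Münzner's theorem [10, 11], an isoparametric hypersurface in $S^{N-1}$ with $g$ principal curvatures has alternating multiplicities $m_\pm$, which are equal for odd $g$. One has $N-2=\frac g2(m_++m_-)$, and there is a homogeneous polynomial $C$ of degree $g$ with

$$\nabla C\cdot\nabla C=g^2r^{2g-2},\qquad\Delta C=\tfrac12g^2(m_--m_+)\,r^{g-2},\qquad r=|x|.\tag{18}$$

The case $g=1$, $C=x_1$, $m_\pm=N-2$ is included. Put

$$\Phi=2C-1-r^{2g},\qquad P=(1-r^g)^{m_+}(1+r^g)^{m_-}.\tag{19}$$

The factors of $P$ are the spheres $|x|^2=e^{2\pi ij/g}$, which form the corresponding isoparametric system. By (18), $\nabla\Phi\cdot\nabla\Phi=-4g^2r^{2g-2}\Phi$. On $\Phi=0$ one has $x\cdot\nabla\Phi=g(1-r^{2g})$, and both sides of (17) equal

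$$g^2r^{g-2}\big[m_-(1-r^g)-m_+(1+r^g)\big].$$

So (17) holds for $\Phi=0$ and for all its images under $O\in SO(N,\mathbb C)$.

A pair $(x,[k])$, with $k$ null, $r\neq0$ and $x\cdot k\ne0$, is described by $r$ and an orthonormal pair $(x/r,\xi)$, where $k\propto x/r+i\xi$. The rotations act transitively on orthonormal pairs, and $r^2$ is a non-constant linear function along the null lines ruling $\Phi=0$. Hence the map $(O,y)\mapsto(Oy,[O\nabla\Phi(y)])$, with $\Phi(y)=0$, is a submersion wherever $r^2P\neq0$, and it reaches every such $x$.

Restrict $O$ to an $(N-1)$-dimensional submanifold for which this map is a local isomorphism. Choose coordinates $(L,\lambda)$ on it such that $\partial_L\Phi(O^{-1}x)\neq0$. Solving $\Phi(O^{-1}x)=0$ for $L$ gives a complete family.

Admissible forms can be multiplied as follows. Let $P'$ be admissible in dimension $N'$ and independent of one coordinate $\tau$. Write the level sets through a given point, for a complete family, as $f'(x',\lambda')+i\tau=0$. By (17),

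$$\nabla f'\cdot\nabla f'=1,\qquad\Delta f'=\nabla f'\cdot\nabla\log P',$$

and $\nabla f'$ sweeps out an open set of unit vectors. Do the same for a second form $P''$, in dimension $N''$. Then

$$L=f'(x',\lambda')+if''(x'',\lambda'')\tag{20}$$

is a complete family for $P'P''$ in dimension $N'+N''-2$.

After a Möbius transformation, a form (C) depends on only one coordinate (if $g=1$) or two (if $g\ge2$). It is then independent of at least two coordinates, and (20) preserves this property. So any number of forms (C) can be multiplied. If $m_0>0$, one can finally include a factor (A) of dimension $m_0+2$, or a factor (B) with $2q-2=m_0$.

By Witt's theorem, Möbius transformations carry these products to

$$P=\ell_0^{\,m_0}\prod_{j\ge1}\ell_j^{\,m_j}\qquad\text{or}\qquad P=(e_1^2+\dots+e_{q+1}^2)^{q-1}\prod_{j\ge1}\ell_j^{\,m_j}.$$

Here the $\ell_j$ are the given spheres, $\ell_0\ne0$ is any null element of $E^\perp$, and $e_1,\dots,e_{q+1}$ is any orthonormal set in $E^\perp$.

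Since $V$ is real, complex conjugation permutes the spheres. So $E$ is real, and $\prod\ell_j^{m_j}$ may be normalized to be real. If $E$ is positive definite, $E^\perp$ contains a real $\ell_0$. Otherwise $m_0$ is even and $E^\perp$ is positive definite, of dimension at least $m_0+4$, so the $e_i$ can be chosen real. In both cases $P$ is real, and after a change of sign it is positive near the point considered. The only spheres dividing $P$ are the $\ell_j$, so $P^{1/2}\Delta P^{-1/2}=V$ by step (iii). ∎

**Proof of Theorem 4.** Let first $N=3$, with $\zeta$ arbitrary, and let $k$ and $S$ be the $\hat\zeta$-gradient and Hessian of a Lax function. As in (i), two eigenvalues of $S$ vanish, and so does the third, because $\operatorname{tr}S=0$. Bochner's formula, $\operatorname{tr}S^2+\widehat{\rm Ric}(k,k)=0$, gives $\widehat{\rm Ric}(k,k)=0$. By completeness $\hat\zeta$ is Einstein, hence of constant curvature. So $\zeta$ is conformally flat.

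Now let $N\le6$, so that $\sum_{j\ge1}m_j\le4$. Suppose that $\ell_1$ and $\ell_2$ are not orthogonal, with $m_1\le m_2$. If $m_1\ge2$, then $P$ is a constant multiple of $\ell_1^2\ell_2^2$, which contradicts (15). So $m_1=1$. The mirror image of $\ell_2$ in $\ell_1$ is a third sphere of multiplicity $m_2$, which forces $m_2=1$. Thus both reflections permute the spheres.

The plane of $\ell_1,\ell_2$ is non-degenerate. Otherwise one could normalize $\ell_2=\ell_1+n$, with $n$ orthogonal to the plane, and the reflections would generate all $\ell_1+jn$, $j\in\mathbb Z$. So $\ell_1$ and $\ell_2$ make a complex angle $\theta$, and they generate the spheres at the angles $j\theta$ modulo $\pi$. There must be $g=3$ or $g=4$ of these, equally spaced and of multiplicity one.

Both are isoparametric systems, by Cartan's examples in $S^4$ and $S^5$ [11]. At most one further sphere remains. It is fixed by both reflections, and hence orthogonal to their plane. In all cases, then, the spheres form mutually orthogonal isoparametric systems.

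It remains to exclude that $m_0$ is odd while $E$ is not positive definite. In that situation $E^\perp$ is positive definite, $P_0$ may be taken real, and $m_0$ is $1$ or $3$.

If $m_0=1$, then $P_0=\ell_0$ is a real null element of $\mathcal E$. The terms of (15) with $i\ge1$ vanish, or cancel in mirror pairs. So $\ell_0\in E^\perp$, which is impossible.

If $m_0=3$, then $N=6$ and there is a single sphere, of multiplicity one. A real Möbius transformation makes it $1+|x|^2$. By step (iv), the form $P_0$ is invariant under the reflection in this sphere:

$$P_0(x)=-|x|^6\,P_0(-x/|x|^2).$$

So some real irreducible factor of $P_0$ changes sign on $\mathbb R^6$. It therefore has a real zero with non-vanishing real gradient. This is impossible, because all factors of $P_0$ are isotropic. ∎

As an illustration, take $N=4$ and $\zeta=\delta/(x_1x_2)$ on $x_1,x_2>0$. This metric has $R\neq0$, so it cannot be reached with a linear $L$. Its time-harmonic flow $\dot x_i=\nu_i/(x_1x_2)$ is equivalent to $\dot L=\{L,M_1,M_2\}$, with

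$$\begin{gathered}L=\sqrt{x_1^2+(x_3-\lambda_1)^2}+i\sqrt{x_2^2+(x_4-\lambda_2)^2},\\
M_1=-i\operatorname{arsinh}\frac{x_3-\lambda_1}{x_1},\qquad M_2=\operatorname{arsinh}\frac{x_4-\lambda_2}{x_2}.\end{gathered}\tag{21}$$

This follows from the criterion in the proof of Theorem 1, using polar coordinates in the $(x_1,x_3-\lambda_1)$ and $(x_2,x_4-\lambda_2)$ planes.

Two limits of these results should be noted. The rigidity comes from asking for all $N-2$ spectral parameters. If the $dL$ are only required to span, Theorem 1 applies, for instance, to the holomorphic and antiholomorphic coordinates of any Kähler manifold. Also, for $N\ge7$ the necessary conditions of Theorem 2 are weaker than the sufficient ones of Theorem 3, and the exact list is not determined here.

**References**

[1] M. Bordemann, J. Hoppe; *Diffeomorphism Invariant Integrable Field Theories and Hypersurface Motions in Riemannian Manifolds*; hep-th/9512001.

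[2] J. Hoppe; *Higher-Dimensional Integrable Systems from Multilinear Evolution Equations*; hep-th/9602138.

[3] J. Hoppe; *Multilinear Evolution Equations for Time-Harmonic Flows in Conformally Flat Manifolds*; hep-th/9604033.

[4] P. Baird, J. C. Wood; *Harmonic Morphisms Between Riemannian Manifolds*; Oxford University Press 2003.

[5] E. Loubeau, R. Pantilie; *Harmonic morphisms between Weyl spaces and twistorial maps*; math/0405327.

[6] R. Pantilie; *Harmonic morphisms with one-dimensional fibres on conformally-flat Riemannian manifolds*; math/0610361.

[7] F. G. Friedlander; *Simple progressive solutions of the wave equation*; Proc. Cambridge Philos. Soc. 43 (1947) 360.

[8] O. A. Chalykh, M. V. Feigin, A. P. Veselov; *Multidimensional Baker–Akhiezer functions and Huygens' principle*; Comm. Math. Phys. 206 (1999) 533.

[9] U. Pinkall; *Dupin hypersurfaces*; Math. Ann. 270 (1985) 427. T. E. Cecil; *Lie Sphere Geometry*; 2nd edition, Springer 2008.

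[10] H. F. Münzner; *Isoparametrische Hyperflächen in Sphären*; Math. Ann. 251 (1980) 57.

[11] T. E. Cecil, P. J. Ryan; *On Cartan's Examples of Isoparametric Hypersurfaces and Their Focal Submanifolds*; arXiv:2602.06745.
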